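\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\title{An elementary proof of Sprehn's nonvanishing theorem for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sprehn's theorem that an untwisted finite group of Lie type over $\F_{p^r}$ with Coxeter number at most $p$ has nonzero mod $p$ cohomology in degree $r(2p-3)$.  The subgroup that detects the class, originally obtained from Testerman's theorem on $A_1$-overgroups, is found here by comparing the eigenvalues of one automorphism of a Sylow $p$-subgroup.
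\end{abstract}

\section{Introduction}
This note concerns the low-degree cohomology of finite groups of Lie type in the defining characteristic.  Let $q=p^r$.  Quillen~\cite{Quillen} computed the cohomology of $GL_n(\F_q)$ away from $p$.  At $p$, Friedlander and Parshall~\cite{FP} showed that it is zero in positive degrees less than $r(2p-3)$, and Bendel, Nakano, and Pillen~\cite{BNP} showed that it is nonzero in that degree when $2\leq n\leq p-2$.  Sprehn~\cite{Sprehn} then proved the following theorem, which covers all Lie types at once.

\begin{thm}[Sprehn]\label{main}
Let $G$ be an untwisted finite group of Lie type over $\F_q$, not a torus, with Coxeter number at most $p$.  Then $H^*(GL_2(\F_q);\F_p)$ embeds in $H^*(G;\F_p)$ as a graded module over the Steenrod algebra, and
\[ H^{r(2p-3)}(G;\F_p)\neq0. \]
\end{thm}

Behind it is a more precise statement, Theorem~\ref{injection} below: transfer from a Borel subgroup embeds the torus-invariant cohomology of any simple root subgroup in $H^*(G;\F_p)$.  We reprove both, together with Sprehn's refinement for symplectic groups.  For further results on general linear groups, including the range $n>p$, see~\cite{Thesis,LS}.

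Sprehn checks injectivity by restricting to an elementary abelian subgroup $A$ of order $q$ whose nontrivial elements are regular unipotent.  That step is short, and we keep it.  The difficulty lies in finding $A$.  In~\cite{Sprehn}, Hall's collection formula shows that a regular unipotent element has order $p$; Testerman's theorem~\cite{Testerman}, extended to reductive groups, places it in a Frobenius-stable algebraic subgroup of type $A_1$; and $A$ is obtained by determining the Frobenius fixed points of an additive group inside that subgroup.  One could instead use the exponential map of Serre~\cite[\S2]{Serre} and Seitz~\cite[\S5]{Seitz}, which is constructed in characteristic zero, shown to be defined over $\mathbb Z_{(p)}$, and reduced modulo $p$.  Closer in spirit to our argument is Sobaje's construction~\cite{Sobaje} of one-parameter subgroups, which extends homomorphisms from Frobenius kernels by means of height estimates in the coordinate Hopf algebra of the unipotent radical.

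Our contribution is to replace these tools by a short induction inside the finite Sylow $p$-subgroup $U$ (Proposition~\ref{lift}).  Let $c$ be a primitive root modulo $p$, and let $\sigma$ be the automorphism of $U$ that multiplies each root coordinate of height $k$ by $c^k$.  Then $A$ is simply the set of solutions of
\[ \sigma(u)=u^c \]
whose simple root coordinates are all equal.  The proof rests on the fact that $c,c^2,\dots,c^{p-1}$ are distinct modulo $p$.  It requires no Lie algebra, no passage to characteristic zero, no classification of root systems, and no information on the exponent of $U$.  Comparing the eigenvalues of an automorphism along a central series is a classical device in the theory of nilpotent groups; see, for example, Higman~\cite{Higman} or, more recently, Stanojkovski~\cite{Stanojkovski}.

\section{Notation and standard facts}
Let $\bar G$ be a connected reductive group, defined and split over $\F_q$, with nonempty root system $\Phi$, and let $G=\bar G(\F_q)$.  These are the untwisted groups considered in~\cite{Sprehn,Thesis}.  Choose a split maximal torus $\bar T$ and a Borel subgroup containing it.  Their groups of $\F_q$-points are $T$ and $B=U\rtimes T$, where $|T|$ is prime to $p$.  Write $W$ for the Weyl group, $\Phi^+$ for the positive roots, and $\alpha_s$ ($s\in S$) for the simple roots.  The height $\hgt\alpha$ of a root is the sum of its coefficients in the simple roots, and the {\bf Coxeter number} $h$ is one more than the largest height.

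Fix parametrizations $x_\alpha:\bar\F_q\to\bar G$ of the root subgroups, defined over $\F_q$, and put $X_\alpha=x_\alpha(\F_q)\cong\F_q$ and $X_s=X_{\alpha_s}$.  We use the following textbook facts~\cite[ch.~1--2]{Carter}, \cite[ch.~8]{Springer}.
\begin{enumerate}
\item[(F1)] For any fixed order on $\Phi^+$, each element of $U$ is uniquely a product $\prod_{\alpha\in\Phi^+}x_\alpha(a_\alpha)$ with $a_\alpha\in\F_q$.  For $t\in\bar T$ we have $tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a)$.
\item[(F2)] (Chevalley's formula.)  For distinct $\alpha,\beta\in\Phi^+$ there are constants $C_{\alpha\beta ij}\in\F_q$ with
\[ [x_\alpha(a),x_\beta(b)]=\prod_{\substack{i,j>0\\ i\alpha+j\beta\in\Phi}}x_{i\alpha+j\beta}(C_{\alpha\beta ij}\,a^ib^j). \]
\item[(F3)] (Bruhat decomposition.)  We have $G=\bigcup_{w\in W}UwB$, and $U\cap wBw^{-1}$ is generated by the $X_\alpha$ for which both $\alpha$ and $w^{-1}\alpha$ are positive.
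\end{enumerate}

Let $U(k)$ be the product of the $X_\alpha$ with $\hgt\alpha\geq k$.  By (F1) and (F2),
\[ U=U(1)\geq U(2)\geq\dots\geq U(h)=1 \]
is a central series, and $V_k=U(k)/U(k+1)$ is an $\F_q$-vector space with coordinates $a_\alpha$, $\hgt\alpha=k$.  We write $\bar u$ for the image of $u\in U$ in $V_1$.  Each simple root coordinate $u\mapsto a_{\alpha_s}$ is thus a homomorphism $U\to\F_q$.  Its kernel $U_s$ is normal in $B$, and $B/U_s=X_s\rtimes T$.

Recall that in a central extension $1\to Z\to E\to Q\to1$ with $Q$ abelian, the commutator induces a biadditive map $Q\times Q\to Z$ that vanishes on the diagonal.  For $E=U/U(3)$ we have more:
\begin{equation}\label{bilinear}
\text{the commutator map $V_1\times V_1\to V_2$ is $\F_q$-bilinear.}
\end{equation}
Indeed, for simple roots $\alpha,\beta$, (F2) shows that it sends $(x_\alpha(a),x_\beta(b))$ to $x_{\alpha+\beta}(C_{\alpha\beta11}ab)$ if $\alpha+\beta$ is a root, and to zero otherwise.

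\section{A subgroup of regular unipotents}
In this section we construct the subgroup $A$ and describe its action on $G/B$.  Fix an integer $c$ whose residue generates $\F_p^\times$.

\begin{lemma}\label{sigma}
There is an automorphism $\sigma$ of $U$ that preserves each $U(k)$ and acts on $V_k$ as multiplication by $c^k$.
\end{lemma}
\begin{proof}
The simple roots are linearly independent in the character lattice of $\bar T$, so some $t\in\bar T(\bar\F_q)$ has $\alpha_s(t)=c$ for all $s$.  Conjugation by $t$ sends $x_\alpha(a)$ to $x_\alpha(c^{\hgt\alpha}a)$.  It therefore preserves $U$, even if $t\notin G$, and acts as required.
\end{proof}

Let $L\leq V_1$ be the $\F_q$-line consisting of the vectors whose coordinates are all equal.

\begin{prop}\label{lift}
If $h\leq p$, then
\[ A=\{u\in U\mid \bar u\in L,\ \sigma(u)=u^c\} \]
is a subgroup of $U$, and $u\mapsto\bar u$ is an isomorphism $A\to L$.
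\end{prop}
\begin{proof}
For $2\leq k\leq h$, put
\[ A_k=\{u\in U\mid \bar u\in L,\ \sigma(u)\equiv u^c \bmod U(k)\}. \]
We show by induction that $A_k$ is a subgroup mapping onto $L$ with kernel $U(k)$.  The case $k=h$ is the proposition.  The case $k=2$ holds because $\sigma$ acts on $V_1$ by $c$, so that $A_2$ is the full preimage of $L$.

Assume the claim for some $k<h$; thus $2\leq k\leq p-1$.  For $u\in A_k$ we have $\sigma(u)\in u^cU(k)\subseteq A_k$.  Hence $\sigma$ acts on $E=A_k/U(k+1)$, which is a central extension
\[ 1\to V_k\to E\to L\to1. \]

First, $E$ is abelian.  To see this, let $\omega:L\times L\to V_k$ be its commutator map.  If $k=2$, then by~\eqref{bilinear} $\omega$ is an alternating $\F_q$-bilinear map on a line, so it is zero.  If $k>2$, applying $\sigma$ gives
\[ c^k\omega(x,y)=\omega(cx,cy)=c^2\omega(x,y), \]
and $\omega=0$ because $c^k\not\equiv c^2\pmod p$.

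It follows that $\theta(e)=\sigma(e)e^{-c}$ defines a homomorphism $\theta:E\to V_k$.  On $V_k$ it is multiplication by $c^k-c$, which is bijective because $c^k\not\equiv c\pmod p$.  So $E=V_k\times\ker\theta$, and $\ker\theta$ maps isomorphically onto $L$.  The preimage of $\ker\theta$ in $A_k$ is exactly $A_{k+1}$, which completes the induction.
\end{proof}

For example, let $G=GL_n(\F_q)$ with $2\leq n\leq p$, and let $N$ be the upper triangular nilpotent Jordan block.  Then $\sigma$ is conjugation by $\operatorname{diag}(c^{n-1},\dots,c,1)$, and $A$ is the familiar group of truncated exponentials $\sum_{i<n}(aN)^i/i!$ with $a\in\F_q$.  The equation defining $A$ is modeled on the identity $\exp(caN)=\exp(aN)^c$.

The next corollary says that the nontrivial elements of $A$ are regular unipotent.  Its proof is the usual one for recognizing such elements by their simple root coordinates; compare~\cite[Prop.~5.1.3]{Carter}.

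\begin{cor}\label{free}
Suppose $h\leq p$.  For each $s\in S$, the quotient map $U\to U/U_s=X_s$ restricts to an isomorphism $A\to X_s$.  Moreover, $A$ acts freely on the complement of the point $B$ in $G/B$.
\end{cor}
\begin{proof}
The first claim holds because each coordinate is an isomorphism $L\to\F_q$.  By (F3), any point of $G/B$ other than $B$ has the form $vwB$ with $v\in U$ and $w\neq1$.  Since $w\neq1$, there is an $s$ with $w^{-1}\alpha_s$ negative, and then $U\cap wBw^{-1}\leq U_s$ by (F3).  As $U_s$ is normal in $U$, it contains the stabilizer $v(U\cap wBw^{-1})v^{-1}$ of $vwB$ in $U$.  But $A\cap U_s=1$.
\end{proof}

\section{The transfer and nonvanishing}
From now on, cohomology has coefficients in $\F_p$.  We use the basic properties of restriction and transfer as in~\cite[III.9--10]{Brown}.  In particular, since $|T|$ is prime to $p$, restriction identifies $H^*(X_s\rtimes T)$ with $H^*(X_s)^T$.  Let $\pi:B\to X_s\rtimes T$ be the quotient by $U_s$.  With $A$ in hand, we conclude as Sprehn does.

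\begin{thm}[Sprehn]\label{injection}
Suppose $h\leq p$.  For every $s\in S$, the composite
\[ H^*(X_s)^T=H^*(X_s\rtimes T)\xrightarrow{\ \pi^*\ }H^*(B)\xrightarrow{\ \tr_B^G\ }H^*(G) \]
is an injective map of graded modules over the Steenrod algebra.
\end{thm}
\begin{proof}
The double coset formula writes $\res^G_A\circ\tr_B^G$ as a sum with one term for each orbit of $A$ on $G/B$.  The fixed point $B$ contributes $\res^B_A$.  Every other orbit is free by Corollary~\ref{free}, so its term factors through the transfer $H^*(1)\to H^*(A)$.  This transfer is zero: its source is concentrated in degree $0$, where it is multiplication by $|A|=q$.  Hence
\[ \res^G_A\circ\tr_B^G\circ\,\pi^*=(\pi|_A)^*. \]
Since $\pi$ maps $A$ isomorphically onto $X_s$, the right side is the inclusion $H^*(X_s)^T\subseteq H^*(X_s)\cong H^*(A)$.  This proves injectivity.  Finally, Steenrod operations commute with pullbacks and with transfers~\cite{Evens}.
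\end{proof}

To deduce Theorem~\ref{main}, we recall the well-known invariant class of degree $r(2p-3)$; see~\cite[Lem.~A.1]{FP}.

\begin{proof}[Proof of Theorem~\ref{main}]
Restriction to the unitriangular Sylow $p$-subgroup embeds $H^*(GL_2(\F_q))$ in $H^*(\F_q)^{\F_q^\times}$.  For any $s$, the latter is contained in $H^*(X_s)^T$, because $T$ acts on $X_s\cong\F_q$ by scalars.  Theorem~\ref{injection} now gives the embedding.

It remains to see that $H^*(\F_q)^{\F_q^\times}$ is nonzero in degree $r(2p-3)$, and we may check this after extending scalars to $\F_q$.  The space $H^1(\F_q)\otimes\F_q$ of additive maps $\F_q\to\F_q$ has the basis $y_i:a\mapsto a^{p^i}$, $0\leq i<r$.  Let $z_i$ be the image of $y_i$ under the $\F_q$-linear extension of the Bockstein.  Then
\[ H^*(\F_q)\otimes\F_q=\begin{cases}
\Lambda(y_0,\dots,y_{r-1})\otimes\F_q[z_0,\dots,z_{r-1}] & \text{if $p$ is odd},\\
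\F_q[y_0,\dots,y_{r-1}] & \text{if $p=2$},
\end{cases} \]
and pullback along multiplication by $\lambda\in\F_q^\times$ scales both $y_i$ and $z_i$ by $\lambda^{p^i}$.  The nonzero class
\[ \prod_{i=0}^{r-1}y_iz_i^{p-2} \]
has degree $r(2p-3)$ and is scaled by $\lambda^{(p-1)(1+p+\dots+p^{r-1})}=\lambda^{q-1}=1$.
\end{proof}

The refinement for symplectic groups follows in the same way.

\begin{cor}[Sprehn]
If $2\leq 2n\leq p$, then $H^*(SL_2(\F_q))$ embeds in $H^*(Sp(2n,\F_q))$ as a graded module over the Steenrod algebra, and
\[ H^{r(p-2)}(Sp(2n,\F_q))\neq0. \]
\end{cor}
\begin{proof}
For $p=2$ we have $n=1$ and there is nothing to prove, so let $p$ be odd.  Here $h=2n$, and the long simple root $\alpha_s$ sends $\operatorname{diag}(t_1,\dots,t_n,t_n^{-1},\dots,t_1^{-1})$ to $t_n^2$.  Thus $H^*(X_s)^T$ consists of the classes in $H^*(\F_q)$ fixed by all squares in $\F_q^\times$.  Restriction embeds $H^*(SL_2(\F_q))$ in these invariants.  After extension of scalars they contain $\prod_iy_iz_i^{(p-3)/2}$, since this class is scaled by $\lambda^{(q-1)/2}$.  Its degree is $r(p-2)$, so Theorem~\ref{injection} gives both claims.
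\end{proof}

\end{document}
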